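# Scaling regimes of a passive scalar in a compressible helical flow with finite correlation time: all orders of perturbation theory and coexistence of regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared scaling regimes of a passive scalar in a three-dimensional Gaussian velocity field with compressibility $\alpha$, helicity $\rho$ and finite correlation time are studied by the renormalization group. The energy spectrum is $\propto k^{1-2\varepsilon}$ and the correlation time is $\propto k^{-2+\eta}$. The fixed point with finite correlation time is found in elementary functions at two loops, and its stability for small $\varepsilon,\eta$ is determined in every order of perturbation theory. The regions of stability leave no gap in the $\varepsilon$–$\eta$ plane. For $\alpha<2$ the transition to the frozen regime is continuous. For $\alpha>2$ it is discontinuous, and both regimes are stable in a strip of width $9\pi^2\alpha(\alpha-2)^2\varepsilon^3/[128(\alpha+2)]$ to leading order. Neither helicity nor higher loops change this coefficient. It is also shown that in a compressible flow helicity changes the anomalous exponents at two loops.

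## Introduction

A scalar carried by a Gaussian velocity field is the simplest system in which departures from Kolmogorov scaling can be derived [1]. In Kraichnan's model the velocity is white in time, and the renormalization group (RG) gives the anomalous exponents as critical dimensions of composite operators [2]. When the correlation time is finite, several infrared (IR) regimes compete, and one must first find which of them is realized.

Antonov solved this problem at one loop for incompressible [3] and compressible [4] flows. He found five fixed points, whose regions of stability adjoin without gaps or overlaps. Two-loop results followed for the incompressible model [5], the helical model [6] and the compressible model [7]. In [6] helicity was found to cancel from the two-loop anomalous exponents.

Jurčišinová and Jurčišin [8] combined helicity with compressibility and obtained the two-loop stability inequalities of the frozen regime. They left open the regime with finite correlation time, and they asked whether the cancellation of [6] survives compressibility. Later Menkyna [9] studied the non-helical model at two loops. He reported that, depending on $\alpha$, the frozen and finite-correlation-time regions either are separated by a gap or overlap.

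We shall see that the boundaries of these two regions agree through order $\varepsilon^2$. Any gap or overlap is thus no larger than the omitted three-loop terms, and a two-loop calculation alone cannot settle the matter. We therefore combine a closed two-loop calculation with an estimate of all higher diagrams. This gives the diagram of regimes near $\varepsilon=\eta=0$ in every order, for all $\alpha>0$ and $\rho$. It also answers the question of [8] on the anomalous exponents.

## Formulation of the model

The scalar obeys
$$\partial_t\theta+({\bf v}\cdot\partial)\theta=\nu_0\triangle\theta+f,$$
where the large-scale forcing $f$ plays no role below. The velocity is Gaussian with zero mean. In $d=3$ its correlator is
$$\frac{g_0\nu_0^3\,k^{1-2\varepsilon-\eta}}{\omega^2+(u_0\nu_0k^{2-\eta})^2}\,R_{ij}({\bf k}),\qquad R_{ij}=P_{ij}+\alpha\frac{k_ik_j}{k^2}+i\rho\,\epsilon_{ijl}\frac{k_l}{k}. \tag{1}$$
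Here $P_{ij}$ is the transverse projector, and $\alpha>0$ and $0\le\rho\le1$ are fixed.

We restrict (1) to $k<\Lambda$ and multiply it by a smooth IR cutoff $\vartheta(k/m)$. The cutoff rises from 0 to 1 on $m/2<k<2m$, and $d\vartheta/d\ln k$ is even in $\ln(k/m)$.

The model is multiplicatively renormalizable, with divergences only in $\langle\theta'\theta\rangle_{1-ir}$ and $\langle\theta'\theta{\bf v}\rangle_{1-ir}$, where $\theta'$ is the response field [4, 8]. We use this fact in its standard form [10]: subtracted diagrams converge absolutely, with a power-law margin at large momenta.

## UV renormalization and two-loop RG functions

We normalize at zero momentum, in the manner of [11]. Add a constant drift ${\bf V}$ to ${\bf v}$, and write the inverse response function at zero frequency as
$$\nu_0p^2+i{\bf V}\cdot{\bf p}+\Sigma=\nu p^2+i\zeta\,{\bf V}\cdot{\bf p}+\dots$$
Then $Z_1=\nu_0/\nu$, $Z_2=1/\zeta$, and $\gamma_i=m\partial_m\ln Z_i$ in the limit $\Lambda\to\infty$. The charges are
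$$\lambda=\frac{g_0\nu_0^2\zeta^2m^{-2\varepsilon}}{4\pi^2u_0\nu^2},\qquad u=\frac{u_0\nu_0m^{-\eta}}{\nu},\qquad s=\frac1{1+u},\qquad h=\lambda s .$$
The variables $h,s$ cover both the rapid-change limit $s=0$ and the frozen limit $s=1$. With $\Gamma=\gamma_1-\gamma_2$,
$$\beta_\lambda=2\lambda(\Gamma-\varepsilon),\qquad \beta_u=u(\gamma_1-\eta). \tag{2}$$

From now on we use renormalized perturbation theory with $\nu=m=1$. The combination $\gamma_1p^2+i\gamma_2{\bf V}\cdot{\bf p}$ is the second-order part of $-m\partial_m\Sigma$, where the derivative acts only on the cutoffs.

An $L$-loop diagram of $\Sigma$ has $L$ velocity lines attached to a chain of $2L-1$ scalar lines. After the time integrations, velocity line $l$ carries $\lambda\vartheta R({\bf k}_l)\,d^3k_l/(4\pi k_l^{1+2\varepsilon})$. The first vertex gives a factor ${\bf p}$. Scalar line $j$, together with the next vertex, gives
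$${\bf S}_j=\frac{{\bf Q}_j}{Q_j^2+i{\bf V}\cdot{\bf Q}_j+M_j},\qquad {\bf Q}_j={\bf p}+\sum_l{\bf k}_l,\qquad M_j=M+u\sum_lk_l^{2-\eta}. \tag{3}$$
The sums run over the velocity lines passing over $j$, and $M=-i\omega$ is the external frequency. The overall sign is $(-1)^{L-1}$.

The one-loop diagram gives
$$\gamma_1-2\gamma_2=\tfrac13(2+\alpha)h\,c_1,\qquad \gamma_2=-\tfrac13\alpha sh\,c_2,\qquad c_n=\int\frac{k^{-2\varepsilon}\,d\vartheta(k)}{[s+(1-s)k^{-\eta}]^n}.$$
The factors $c_n=1+O(\varepsilon^2+\eta^2)$ are smooth on $0\le s\le1$.

We need the two-loop terms explicitly only at $\varepsilon=\eta=0$. Put ${\bf w}=2{\bf p}+i{\bf V}$, ${\bf Q}={\bf k}+{\bf q}$, $e_k=k^2+s{\bf w}\cdot{\bf k}$ and $e=k^2+q^2+2s{\bf k}\cdot{\bf q}+s{\bf w}\cdot{\bf Q}$. To the required order, and with the cutoffs understood, the nested and crossed diagrams give
$$\Sigma^{(2)}=-h^2s\int\frac{d^3k\,d^3q}{(4\pi)^2kq}\left\{\frac{[pR_k(p+k)]\,[(p+k)R_q(p+Q)]}{e_k^2\,e}+\frac{[pR_k(p+Q)]\,[(p+k)R_q(p+q)]}{e_ke_q\,e}\right\}. \tag{4}$$

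Let $x=q/k$, let $z$ be the cosine of the angle between ${\bf k}$ and ${\bf q}$, and set $c=1+(\alpha-1)z^2$ and $E=1+x^2+2sxz$. Expansion to second order in ${\bf p},{\bf V}$ and averaging over directions give
$$\Sigma^{(2)}=-\frac{h^2s}{3}\int\frac{dk}{k}\int\frac{dx}{x}\,\big\langle p^2F_1-\alpha s\,({\bf p}\cdot{\bf w})F_2\big\rangle,\qquad \langle\cdot\rangle=\frac12\int_{-1}^1dz,$$
where
$$EF_1=x^2[(2+3\alpha)c+2\alpha(1+\alpha)xz]+\alpha c(1+x^2)+xz[2\alpha^2+4\alpha-1+(\alpha-1)^2z^2]-\rho^2x(1-z^2),$$
$$F_2=x^2(c+\alpha xz)\Big(\frac2E+\frac{1+xz}{E^2}\Big)+\frac{xz(\alpha+c)+\alpha z^2(1+x^2)}{E}+\frac{xz(\alpha+2\alpha xz+cx^2)}{E^2}.$$

The limits of $\langle F_1\rangle$ at $x=0$ and $x=\infty$ add up to $[(2+\alpha)(2+5\alpha)-4\alpha(1+\alpha)s]/3$. Those of $\langle F_2\rangle$ add up to $(4+5\alpha-4\alpha s)/3$. The resulting logarithms are cancelled by the one-loop counterterms. What remains in $\gamma_i$ is the finite part $[F]$ of $\int_{1/X}^XF\,dx/x$ as $X\to\infty$.

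With $t=sz$, $I=\arccos t/\sqrt{1-t^2}$ and $J=-\tfrac12dI/dt$, the required finite parts are
$$[x/E]=I,\qquad[1/E]=[x^2/E]=-tI,\qquad[x^3/E]=(2t^2-1)I,\qquad [x^{n+1}/E^2]=-\tfrac12\partial_t[x^n/E].$$
Hence
$$[F_1]=zI\{2\alpha-1+(\alpha-1)^2z^2-(2+5\alpha)sc+4\alpha(1+\alpha)s^2z^2\}-\rho^2(1-z^2)I,$$
$$[F_2]=2(1-s)(c-2\alpha sz^2)\,zI+\{(1-z^2)(1-2sz^2)+2\alpha(1-s)z^2(1-sz^2)\}J .$$

The term with $J$ is integrated by parts in $z$. With $\psi=\arcsin s$ and $r=\sqrt{1-s^2}$, the substitution $sz=\sin\varphi$ gives the remaining averages:
$$i_0=\langle(1-z^2)I\rangle=\frac{\pi[(2s^2-1)\psi+sr]}{4s^3},\qquad i_1=-\langle zI\rangle=\frac{s-r\psi}{s^2},\qquad i_3=-\langle z^3I\rangle=\frac{2+s^2}{3s^2}\,i_1-\frac2{9s}.$$
Through two loops we obtain
$$\gamma_1-2\gamma_2=\frac h3\,(2+\alpha+hs\,a),\qquad \gamma_2=-\frac{\alpha hs}{3}\,(1-hs\,b), \tag{5}$$
$$a=[2\alpha-1-(2+5\alpha)s]\,i_1+[(\alpha-1)^2-(\alpha-1)(2+5\alpha)s+4\alpha(1+\alpha)s^2]\,i_3+\rho^2i_0,$$
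$$b=\frac{1+2s^2}{s}\,i_1-2(1+s)\,i_3+\alpha(1-s)\Big[\frac{(1-s)\psi}{sr}-\frac{2i_1}{s}+2(1+2s)\,i_3\Big].$$

The functions $a,b$ are analytic for $0\le s<1$. Near the frozen limit they are analytic in $\sqrt u$ rather than in $u$:
$$a=-\frac23+\frac{8\alpha}9+\frac{\pi^2\rho^2}8-\pi\alpha\sqrt{2u}+O(u),\qquad b=-\frac19+\frac\pi2\sqrt{2u}+O(u). \tag{6}$$
Thus $\gamma_2$ contains the term $\pi\alpha h^2\sqrt{2u}/6$, while the square root cancels in $\gamma_1$.

At $u=0$, Eq. (5) reproduces the results of [8]. At $\rho=0$, our $\gamma_1$ equals that of [7] for every $u$. The $\gamma_2$ printed in the preprint of [7] has an extra term $\alpha(1+\alpha)h^2s^2(1-s)\psi/(9r)$, which we do not find.

Because that term would affect the square root, we check (6) directly in (4). The singularity comes from $Q\sim\sqrt u\,k$. There the two numerators add up to $-\alpha k^2\,pP({\bf k})(p+Q)$, apart from terms odd in ${\bf k}$ and terms of higher order in $p,Q$. This region contributes
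$$\frac{2\alpha h^2}{3}\int\frac{dk}{k^2}\int\frac{d^3Q}{4\pi}\,\frac{{\bf p}\cdot({\bf p}+{\bf Q})}{Q^2+{\bf w}\cdot{\bf Q}+2uk^2}.$$
The shift ${\bf Q}\to{\bf Q}-{\bf w}/2$ reduces the numerator to $-i{\bf V}\cdot{\bf p}/2$. The nonanalytic part of the remaining $Q$ integral is $-\pi k\sqrt{2u}/2$. This gives the same term in $\gamma_2$ and none in $\gamma_1$.

## Higher-order corrections

Write $\gamma_i=\sum_Lh^L\gamma_i^{(L)}(u,\varepsilon,\eta)$ and $\mathcal D=u\partial_u$. We prove that for every $L\ge2$ and $\delta>0$, and for sufficiently small $\varepsilon,\eta$,
$$|\mathcal D^n\gamma_i^{(L)}|\le Cu^{1/2-\delta}\qquad(u\le1,\ n\ge1), \tag{7}$$
$$|\mathcal D^n\gamma_1^{(L)}|+u\,|\mathcal D^n\gamma_2^{(L)}|\le Cu^{1-L+\delta}\qquad(u\ge1,\ n\ge0). \tag{8}$$
The same bounds hold for derivatives with respect to $\varepsilon$ and $\eta$. By (7), each coefficient has a finite frozen limit.

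We first keep $\Lambda$ finite. The symbol $\mathcal L$ denotes any bound of the form $C\Lambda^\sigma\ln^{C}[\Lambda(u+1/u)]$ with $\sigma=O(|\varepsilon|+|\eta|)$, where the constants may depend on $L$. The external ${\bf p},M$ are either zero or are supplied, as in (3), by a surrounding diagram. The symbol $\partial$ means $\partial_{\bf p}$ or $\partial_{\bf V}$, taken at ${\bf V}=0$.

**Step 1: power counting.** Let $u\le2$ and take a skeleton diagram, that is, one without self-energy insertions. The derivative $\partial$ marks one scalar line. Regard the mark as a cubic vertex with an external leg, so that the graph has $3L$ internal lines. Assign the scale $\kappa_l=k_l$ to velocity lines and $\kappa_j=(Q_j^2+M_j)^{1/2}$ to scalar lines. We claim that, whenever $l$ passes over $j$,
$$\int d^3k_1\cdots d^3k_L\,\Big(1+\frac{k_l}{\kappa_j}\Big)\prod_{\rm lines}\kappa^{-1}\le\mathcal L . \tag{9}$$

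We use the usual multiscale decomposition [12]. Divide the domain into cells in which every $\kappa$ is fixed within a factor of 2. The number of cells is at most $\mathcal L$. In a given cell, let $G_t$ consist of all vertices and of the lines with $\kappa>t$.

Build a spanning tree by taking lines in order of decreasing $\kappa$. The momenta of the other $L$ lines are independent integration variables, each confined to a ball of radius $O(\kappa)$. For a connected cubic graph with $N$ legs, three times the number of loops minus the number of lines equals $3-N$. The integral of $\prod\kappa^{-1}$ over the cell is therefore at most
$$C\exp\int_0^\infty\frac{dt}{t}\sum_{\text{components of }G_t}(3-N).$$

A component meets the scalar chain in one or more segments, and each segment has two scalar legs. A component with $N=2$ would be a self-energy insertion, so always $N\ge3$. If $\kappa_j<t<k_l$, the ends of $l$ lie on different segments, because $j$ lies between them. The component containing $l$ then has $N\ge4$. This supplies a factor $\kappa_j/k_l$ and proves (9).

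**Step 2: small $u$.** Write $\Sigma={\bf p}\cdot{\bf T}$, counterterms included, and put $\kappa=(p^2+M)^{1/2}$. We show by induction on the order in $h$ that
$$|\partial{\bf T}|\le\mathcal L,\qquad|\mathcal D\,\partial{\bf T}|\le\mathcal L\sqrt u,\qquad|M\partial_M\,\partial{\bf T}|\le\mathcal L\sqrt M/\kappa . \tag{10}$$

By isotropy, ${\bf T}=0$ at ${\bf p}={\bf V}=0$. Integrating (10) in ${\bf p}$ gives, in lower orders, $|{\bf T}|\le\mathcal L\kappa$, $|\mathcal D{\bf T}|\le\mathcal L\kappa\sqrt u$ and $|M\partial_M{\bf T}|\le\mathcal L\sqrt M$. A line (3) dressed with lower-order insertions therefore obeys $|{\bf S}_j|\le\mathcal L/\kappa_j$ and $|\partial{\bf S}_j|\le\mathcal L/\kappa_j^2$. In these bounds, $\mathcal D$ at fixed $M_j$ adds a factor $\sqrt u$, and $M_j\partial_{M_j}$ adds a factor $\sqrt{M_j}/\kappa_j$.

Insert the dressed lines into a skeleton. When $\mathcal D$ or $M\partial_M$ acts through $M_j$, the additional factor is at most, respectively,
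$$\frac{\sqrt{M_j-M}}{\kappa_j}\le\mathcal L\sqrt u\,\sum_l\frac{k_l}{\kappa_j},\qquad \frac{\sqrt M}{\kappa_j}\le\frac{\sqrt M}{\kappa}\Big(1+\sum_l\frac{k_l}{\kappa_j}\Big).$$
Now (9) gives (10) for the diagrams. The coefficients of $Z_1$ and $Z_2$, including those at the vertices, are fixed by the values of $\partial$ of such diagrams at ${\bf p}=M=0$. They obey the same bounds, which closes the induction.

**Step 3: large $u$.** For $u\ge1/2$ use $\kappa_j^2=M_j/u$. Every momentum in ${\bf Q}_j$ also enters $M_j$, so $Q_j\le\mathcal L\kappa_j$ and Step 1 still applies. We have
$$|{\bf S}_j|\le\frac{\mathcal L}{u\kappa_j},\qquad|\partial_{\bf p}{\bf S}_j|\le\frac{\mathcal L}{u\kappa_j^2},\qquad|\partial_{\bf V}{\bf S}_j|\le\frac{\mathcal L}{u^2\kappa_j^2}.$$
There are $2L-1$ scalar lines, and $\lambda^L=h^L(1+u)^L$. The same induction gives $|\partial_{\bf p}{\bf T}|\le\mathcal Lu^{1-L}$ and $|\partial_{\bf V}{\bf T}|\le\mathcal Lu^{-L}$ in order $h^L$.

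**Step 4: the RG functions.** The $\gamma_i$ are given by the same diagrams, with one cutoff $\vartheta$ replaced by the bounded isotropic function $k\vartheta'$. Steps 2 and 3 therefore apply to them. These steps remain valid for $|\arg u|\le\pi/4$ and for $\varepsilon,\eta$ within a small multiple of $1/\ln\Lambda$ of real values, since then $|Q_j^2+M_j|\ge(Q_j^2+|M_j|)/2$. Cauchy's formula gives all further derivatives. So (7) and (8) hold at finite $\Lambda$, with $\mathcal L$ in place of $u^{\mp\delta}$.

To remove $\Lambda$, return to the frequency representation and take the momenta and frequencies of the velocity lines as integration variables. The subtractions then act only on scalar lines, which do not contain $u,\varepsilon,\eta$. With $\bar u=\max(u,1/u)$, each velocity line satisfies
$$\frac{uk^{2-\eta-2\varepsilon}}{\omega^2+u^2k^{4-2\eta}}\le C\,\bar u\,k^{|\eta|+2|\varepsilon|}\,\frac{k^2}{\omega^2+k^4}.$$
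Derivatives in $\ln u,\varepsilon,\eta$ add only powers of $\ln k$. By absolute convergence at $u=1$, $\varepsilon=\eta=0$, the region $\max k_l>\Lambda$ contributes at most $C\bar u^{2L}\Lambda^{-\sigma_0}$, with a fixed $\sigma_0>0$.

Choose $\Lambda=4\bar u^{3L/\sigma_0}$. This contribution is then $O(\bar u^{-L})$, while $\mathcal L\le C\bar u^\delta$ for small $\varepsilon,\eta$. This proves (7) and (8).

## Fixed points and scaling regimes

Truncate the $\gamma_i$ at an arbitrary order $L\ge2$. We seek all fixed points of (2) with small $h$, for sufficiently small $\varepsilon,\eta$. In the variables $h,s$,
$$\beta_h=h[2(\Gamma-\varepsilon)-(1-s)(\gamma_1-\eta)],\qquad\beta_s=s(1-s)(\eta-\gamma_1).$$
By (7) and (8), the $\gamma_i$ are continuous up to the invariant edges $s=0,1$. Stability across an edge is therefore decided by the sign of $\gamma_1-\eta$. At $s=0$, $\gamma_2$ and all higher loops vanish. The four points on the edges are those of [4, 8].

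**Fixed Point I:** $s=0$, $h=0$. It is IR stable for $\eta>\max(0,2\varepsilon)$.

**Fixed Point II:** $s=0$, $\gamma_1=2\varepsilon-\eta$. It is IR stable for $\varepsilon<\eta<2\varepsilon$.

**Fixed Point III:** $s=1$, $h=0$. It is IR stable for $\varepsilon<0$, $\eta<0$. For $\eta=0$ the whole line $h=0$ joining I and III is fixed.

**Fixed Point IV:** $s=1$, $\Gamma=\varepsilon$. It is IR stable for $\varepsilon>0$ and $\eta<\eta_{IV}(\varepsilon)$, where $\eta_{IV}$ is the value of $\eta$ at which $\gamma_1=\eta$. Equations (5) and (6) give
$$\eta_{IV}=\Big(1-\frac\alpha2\Big)\varepsilon+\frac{\alpha\varepsilon^2}{192}(-64+56\alpha+9\pi^2\rho^2)+O(\varepsilon^3),$$
in agreement with [8].

**Fixed Point V:** $0<u<\infty$, $\Gamma=\varepsilon$, $\gamma_1=\eta$.

Put $\tau=2+\alpha(1-s)$. Uniformly in $u$, we have $\Gamma=\frac13h\tau(1+o(1))$ and $\gamma_2=-\frac13\alpha hs(1+o(1))$. Hence point V requires $\varepsilon>0$ and $\eta<\varepsilon$.

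We solve the two equations for $h$ and $\eta$, treating $u$ as a parameter. Since $\tau\ge2$ and $\partial_\eta\gamma_i=O(h)$, the implicit function theorem gives a unique small solution for every $u\in[0,\infty]$:
$$h=\frac{3\varepsilon}{\tau}-\frac{9s(a+\alpha sb)}{\tau^3}\,\varepsilon^2+O(\varepsilon^3),$$
$$\eta=Y(u)\equiv\varepsilon-\frac{\alpha s}{\tau}\,\varepsilon+\frac{3\alpha s^2[a+(2+\alpha)b]}{\tau^3}\,\varepsilon^2+Y_3(u). \tag{11}$$
By construction, $Y(0)=\eta_{IV}$ and $Y(\infty)=\varepsilon$ in every order.

The remainder is controlled by (7) and (8). For $u\le1$, every $\mathcal D$-derivative of the equations is $O(u^{1/2-\delta})$. For $u\ge1$, $Y-\varepsilon=\gamma_2$ is $O(s)$ together with its derivatives. Taylor's formula in $\varepsilon$ then gives $Y_3=O(s\varepsilon^3)$ and, for $n=1,2$,
$$\mathcal D^nY_3=O(\varepsilon^3u^{1/2-\delta})\quad(u\le1),\qquad \mathcal D^nY_3=O(\varepsilon^3s)\quad(u\ge1). \tag{12}$$

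Let $\Omega$ be the matrix of first derivatives of the flow in the coordinates $\ln\lambda,\ln u$. Its trace is positive:
$${\rm tr}\,\Omega=\frac h3\,[2(1+s)+\alpha(1-s)(1+4s)]+O(\varepsilon^2).$$
Differentiating $\Gamma=\varepsilon$ and $\gamma_1=Y$ along the solution and eliminating $\mathcal Dh$, we find
$$\det\Omega=2h\,(\partial_h\Gamma\,\mathcal D\gamma_1-\partial_h\gamma_1\,\mathcal D\Gamma)=2\varepsilon\,[1+O(\varepsilon)]\,\mathcal DY .$$
Thus *point V is IR stable where $\mathcal DY>0$ and is a saddle where $\mathcal DY<0$.*

This excludes a gap. For $\eta_{IV}<\eta<\varepsilon$, the function $Y-\eta$ passes from negative to positive values. It has a zero with positive slope unless $\eta$ is a critical value of $Y$, and critical values have measure zero. Together with points I–IV, this shows that *every open set of small $\varepsilon,\eta$ contains values with an IR stable regime.*

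It remains to count the solutions of $Y(u)=\eta$. For $u$ bounded away from zero, (11) and (12) give
$$\mathcal DY=\frac{\alpha(2+\alpha)s(1-s)}{\tau^2}\,\varepsilon\,[1+O(\varepsilon)]>0 .$$
For small $u$, (6) gives the expansion
$$Y-\eta_{IV}=A\varepsilon u\,[1+O(u+\varepsilon)]+B\varepsilon^2\sqrt u+O(\varepsilon^3u^{1/2-\delta}), \tag{13}$$
$$A=\frac{\alpha(2+\alpha)}4,\qquad B=\frac{3\sqrt2\,\pi}{16}\,\alpha(2-\alpha).$$
By (12), the operator $\mathcal D$ may be applied to (13) twice. The unknown higher-order terms of $\eta_{IV}$ have dropped out of this difference.

Fix any $K>3$ and take $\delta\le1/(4K)$. For $u\le\varepsilon^{2K}$, Eq. (13) gives $|Y-\eta_{IV}|<\varepsilon^K$. For $u\ge\varepsilon^{2K}$, its last term is $O(\varepsilon^{5/2}\sqrt u)$, so that
$$\frac{\mathcal DY}{\varepsilon\sqrt u}=A\sqrt u\,[1+O(u+\varepsilon)]+\frac B2\,\varepsilon+O(\varepsilon^{3/2}). \tag{14}$$

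For $\alpha<2$ this expression is positive. For $\alpha>2$ it changes sign, and every zero satisfies $\sqrt u=|B|\varepsilon(1+o(1))/(2A)$. At such a zero $\mathcal D^2Y=\frac12A\varepsilon u(1+o(1))>0$, so the zero is unique. For $\alpha=2$, Eq. (13) gives $\mathcal DY>0$ when $u>C\varepsilon^{4/(1+2\delta)}$, and $Y-\eta_{IV}=O(\varepsilon^{1+4/(1+2\delta)})$ for smaller $u$.

We have arrived at the main result. *In every order $L\ge2$, for every $K>3$ and sufficiently small $\varepsilon>0$, the following holds outside the strip $|\eta-\eta_{IV}|\le\varepsilon^K$.*

1. *For $0<\alpha<2$, point V exists exactly when $\eta_{IV}<\eta<\varepsilon$. It is unique and IR stable, so the regions IV and V do not overlap. The same holds for $\alpha=2$ if $K<5$.*

2. *For $\alpha>2$, point V is again unique and IR stable when $\eta_{IV}<\eta<\varepsilon$. When $\eta_{IV}-\Delta\eta<\eta<\eta_{IV}$, there are two points V. The one with smaller $u$ is a saddle, while the other one and point IV are both IR stable. The two points V merge at $\eta=\eta_{IV}-\Delta\eta$, $u=u_c$, and none exists for smaller $\eta$. Here*
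$$\Delta\eta=\frac{9\pi^2}{128}\,\frac{\alpha(\alpha-2)^2}{\alpha+2}\,\varepsilon^3\,(1+o(1)),\qquad u_c=\frac{9\pi^2}{32}\Big(\frac{\alpha-2}{\alpha+2}\Big)^2\varepsilon^2\,(1+o(1)). \tag{15}$$

The values (15) are $B^2\varepsilon^3/(4A)$ and $B^2\varepsilon^2/(4A^2)$, the depth and position of the minimum of (13).

In the overlap, the bare parameters decide which regime is reached. The dynamic exponent $2-\gamma_1^*$ equals $2-\eta$ at point V and is smaller at point IV. When the frozen regime loses stability, $u_*$ jumps from 0 to $4u_c(1+o(1))$. The condition $\alpha>2$ means that the longitudinal modes carry more than half of the energy. To leading order it is also the condition for the frozen regime to be subdiffusive.

Away from the frozen boundary, (5) can be solved directly for the coordinates of V. In terms of the one-loop values of [4],
$$\bar h=\frac{3(2\varepsilon-\eta)}{2+\alpha},\qquad\bar s=\frac{(2+\alpha)(\varepsilon-\eta)}{\alpha(2\varepsilon-\eta)},$$
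we find
$$h_*=\bar h-\frac{\bar h^2\bar s\,a(\bar s)}{2+\alpha}+O(\varepsilon^3),\qquad s_*=\bar s+\bar h\bar s^2\Big[b(\bar s)+\frac{a(\bar s)}{2+\alpha}\Big]+O(\varepsilon^2). \tag{16}$$
Since $i_0>0$, helicity moves this point towards the frozen limit.

## Influence of helicity on the anomalous exponents

Let $\gamma_{np}$ be the anomalous dimension of the irreducible rank-$p$ tensor built of $n$ scalar gradients, and put $\Delta_{np}=\gamma_{np}^*-\frac n2\gamma_{20}^*$. For even $n$, the structure functions at separation $\ell$ obey $S_n/S_2^{n/2}\propto(m\ell)^{\Delta_{n0}}$. The one-loop result of [4] reads
$$\Delta_{np}=-\frac{h_*}{30}\big\{2[n(n-2)-2p(p+1)]+\alpha[3n(n-2)-p(p+1)]\big\}. \tag{17}$$

Terms odd in $\rho$ vanish by parity. In the two-loop $\rho^2$ terms both velocity lines are helical, so these terms do not contain $\alpha$. They can therefore be read off from the result of [6]: at $\alpha=0$, the two-loop dimensions are independent of $\rho$ for every $u$.

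By (5), at $\alpha=0$ helicity multiplies the one-loop $\gamma_1$ by $1+hs\rho^2i_0/2$. The cancellation then requires the same factor in the $\alpha$-independent part of (17).

For $\alpha>0$, helicity shifts $h_*$ by $-h^2s\rho^2i_0/(2+\alpha)$ at point V, and by $-\pi^2\rho^2h^2/16$ at point IV. Adding the two contributions gives, up to $O(\varepsilon^3)$,
$$\Delta_{np}(\rho)-\Delta_{np}(0)=\begin{cases}\dfrac{3\rho^2\,i_0(\bar s)\,(2\varepsilon-\eta)(\varepsilon-\eta)}{10(2+\alpha)^2}\,[2n(n-2)+p(p+1)]&\text{at point V},\\[3mm]\dfrac{3\pi^2\alpha\rho^2\varepsilon^2}{640}\,[3n(n-2)-p(p+1)]&\text{at point IV}.\end{cases} \tag{18}$$
The two expressions match on the common boundary once the $\rho^2$ term of $\eta_{IV}$ is inserted into (17).

The cancellation of [6] thus fails for every $\alpha>0$. For $p=0$ and $n>2$ the shift is positive, so helicity weakens the intermittency.

## Conclusions

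We have determined the scaling regimes of the compressible helical model for small $\varepsilon,\eta$ in every order of perturbation theory, including the regime with finite correlation time that was left open in [8]. The regions of stability leave no gap. The frozen and finite-correlation-time regimes overlap for $\alpha>2$, with the width (15). The overlap is caused by the $\sqrt u$ term of the two-loop vertex, and the bound (7) shows that higher diagrams do not change its leading width. Helicity shifts the common boundary and, by (18), changes the anomalous exponents.

These results are asymptotic in $\varepsilon$ and do not by themselves reach the Kolmogorov values $\varepsilon=\eta=4/3$. The count of fixed points omits a strip around $\eta_{IV}$. For $\alpha\ne2$ this strip is thinner than any power of $\varepsilon$, and for $\alpha=2$ it is thinner than $\varepsilon^K$ for any $K<5$.
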